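\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\cl}{\mathcal}
\newcommand{\mbf}{\mathbf}
\newcommand{\sbf}{\boldsymbol}
\newcommand{\bb}{\mathbb}
\newcommand{\Prt}{\mathsf{P}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\EqD}{\overset{d}{=}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\title{Structural Representation of Extremal Graphical Models:\\ a Short Proof Based on Threshold Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
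\maketitle

\begin{abstract}
We give a short proof of the theorem of Bai, Fang and Wang that an exponent measure has the extremal causal Markov property on a directed acyclic graph if and only if it is the law of an extremal structural causal model (eSCM) on that graph. The theorem is proved in full: no density is assumed, and any coordinate face may carry mass. The structural functions are obtained as slopes at infinity of ordinary conditional quantile functions. These slopes are homogeneous by construction, and threshold stability shows that they generate the correct law. The argument starts from the definition of extremal conditional independence and uses none of its theory. It needs no polar decomposition and treats all nodes alike.
\end{abstract}

\section{Introduction}\label{sec:intro}

A directed acyclic graph (DAG) $\cl G=(V,E)$ can describe the causal structure of a random vector $\mbf X=(X_v)_{v\in V}$ in two ways. A \emph{structural causal model (SCM)} generates each variable from its parents through
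\begin{equation}\label{eq:SCM}
X_v=g_v(\mbf X_{\pa(v)},\theta_v),\qquad v\in V,
\end{equation}
with independent noise variables $\theta_v$. A \emph{directed graphical model} asks that each variable be conditionally independent of its non-descendants given its parents. The two descriptions yield the same distributions; see \cite[Proposition 7.1]{peters} or \cite[Theorem 3.2.1]{forre}. To pass from the second to the first, one takes $\theta_v$ uniform and $g_v$ a conditional quantile function, which inverts the transformation of \cite{rosenblatt}.

Both descriptions have counterparts for extreme values. On the structural side, these include the max-linear models of \cite{gissibl}, the heavy-tailed sum-linear models of \cite{gnecco}, and the tail limits of SCMs with a single root studied in \cite{EGR}. On the graphical side, extremal conditional independence was defined in \cite{EH} for models with a density and extended in \cite{EIS} to general exponent measures; see \cite{BR,MES} for later developments.

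Bai, Fang and Wang \cite{BFW} joined the two sides. Their \emph{extremal structural causal model (eSCM)} has homogeneous structural functions and is driven by an infinite measure. Their main theorem states that the laws of eSCMs on $\cl G$ are exactly the exponent measures with the extremal causal Markov property on $\cl G$ \cite[Theorems 2.9 and 2.10]{BFW}. The harder half is the construction of an eSCM with a prescribed law. Their proof, the only one we know of in this generality, takes several pages and rests on characterizations of extremal conditional independence from \cite{EIS}.

In this work, we show that the classical quantile construction suffices once one operation is added. Condition the exponent measure on one coordinate being large, take an ordinary conditional quantile function $g$ as in \eqref{eq:SCM}, and replace it by its slope at infinity,
\begin{equation}\label{eq:slope intro}
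h(\mbf x,t)=\lim_{c\to\infty}g(c\mbf x,t)/c,
\end{equation}
understood as an essential lower limit. This function is homogeneous and vanishes at $\mbf x=\mbf 0$. Since raising the threshold only rescales the conditioned law, $h$ agrees with $g$ almost surely. Thus one step supplies both the homogeneity required of an eSCM and the correct behavior on the face where all parents vanish.

Section~\ref{sec:eSCM} recalls the definitions and states the two halves of the theorem. Section~\ref{sec:slope} presents the key proposition and compares the argument with earlier work, and Section~\ref{sec:summary} concludes. Complete proofs are given in Appendix~\ref{sec:proofs}.

\section{Extremal structural causal models}\label{sec:eSCM}

Let $\cl G=(V,E)$ be a DAG with $V=\{1,\ldots,d\}$. We write $\pa(v)$ for the parents of $v$, and $\nd(v)$ for the nodes other than $v$ that cannot be reached from $v$ by a directed path. For $I\subset V$, set $\mbf y_I=(y_v)_{v\in I}$ and $\bb E_I=[0,\infty)^I\setminus\{\mbf 0\}$. Index sets may be empty, with $[0,\infty)^\emptyset=\{\mbf 0\}$. Lebesgue measure on $[0,1]$ is denoted by $\Leb$. A measurable function $h:[0,\infty)^I\times[0,1]\to[0,\infty)$ is \emph{homogeneous} if $h(c\mbf x,t)=c\,h(\mbf x,t)$ for all $\mbf x$, all $t$ and all $c\ge0$. In particular, $h(\mbf 0,t)=0$.

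\subsection{Background on exponent measures}

Fix $\alpha>0$. An \emph{exponent measure} is a Borel measure $\Lambda$ on $\bb E_V$ such that
\begin{equation}\label{eq:exponent}
\Lambda(c\,\cdot)=c^{-\alpha}\Lambda(\cdot),\quad c>0,
\qquad\text{and}\qquad
0<\Lambda(y_v>1)<\infty,\quad v\in V.
\end{equation}
Each set $\{y_u\ge c\}$ with $c>0$ then has finite positive mass, so we may condition on it. Let $\mbf Z^{(u)}$ be a random vector with distribution $\Lambda(\,\cdot\mid y_u\ge1)$. Since \eqref{eq:exponent} gives $\Lambda(B\mid y_u\ge c)=\Lambda(c^{-1}B\mid y_u\ge1)$, we have
\begin{equation}\label{eq:stability}
\Prt\big(\mbf Z^{(u)}\in\cdot\mid Z^{(u)}_u\ge c\big)=\Prt\big(c\,\mbf Z^{(u)}\in\cdot\big),\qquad c\ge1.
\end{equation}
This is the familiar \emph{threshold stability} of multivariate Pareto laws (cf.\ \cite{RT}).

\subsection{The formulation of eSCMs}

Fix $s>0$, and let $\nu$ be the measure on $(0,\infty)$ with $\nu((r,\infty))=sr^{-\alpha}$. Place a copy of $\nu$ on each coordinate axis of $\bb E_V$, and call the resulting measure on the union of the axes $\Lambda^\perp$. Let $(\sbf\eta,\sbf\theta)=((\eta_v)_{v\in V},(\theta_v)_{v\in V})$ be the coordinate variables under $\mu=\Lambda^\perp\otimes\Leb^d$. Thus exactly one of the \emph{activation variables} $\eta_v$ is nonzero.

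\begin{definition}[{\cite[Definition 2.3]{BFW}}]\label{def:eSCM}
An \emph{eSCM} on $\cl G$ is a system
\begin{equation}\label{eq:eSCM}
Y_v=a_v\eta_v+h_v(\mbf Y_{\pa(v)},\theta_v),\qquad v\in V,
\end{equation}
with constants $a_v\in[0,\infty)$ and homogeneous functions $h_v$, such that $0<\mu(Y_v>1)<\infty$ for all $v$. Its \emph{law} $\cl L(\mbf Y)$ is the restriction of $\mu(\mbf Y\in\cdot)$ to $\bb E_V$.
\end{definition}

Any other measure space carrying $(\sbf\eta,\sbf\theta)$ with the same joint law gives the same $\cl L(\mbf Y)$. We record one consequence of the equations \eqref{eq:eSCM} alone. The set $\nd(v)$ contains $\pa(v)$ and the parents of each of its own members. Hence $\mbf Y_{\nd(v)}$ is a function of $(\sbf\eta_{\nd(v)},\sbf\theta_{\nd(v)})$ that vanishes when $\sbf\eta_{\nd(v)}=\mbf 0$. In particular, $\mbf Y_{\nd(v)}$ does not involve $\theta_v$, and
\begin{equation}\label{eq:dichotomy}
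(\mbf Y_{\nd(v)},Y_v)=
\begin{cases}
\big(\mbf Y_{\nd(v)},\,h_v(\mbf Y_{\pa(v)},\theta_v)\big)&\text{on }\{\eta_v=0\},\\[2pt]
(\mbf 0,\,a_v\eta_v)&\text{on }\{\eta_v>0\}.
\end{cases}
\end{equation}

\subsection{Equivalence with the extremal causal Markov property}

\begin{definition}[{\cite{EH,EIS}, in the form of \cite[Definition 2.8]{BFW}}]\label{def:CI}
For disjoint $A,B,C\subset V$, the \emph{extremal conditional independence} $A\perp B\mid C\,[\Lambda]$ means that the ordinary conditional independence $\mbf Z^{(u)}_A\perp\mbf Z^{(u)}_B\mid\mbf Z^{(u)}_C$ holds for every $u\in A\cup B\cup C$.
\end{definition}

The measure $\Lambda$ has the \emph{extremal causal Markov property} on $\cl G$ if $\{v\}\perp(\nd(v)\setminus\pa(v))\mid\pa(v)\,[\Lambda]$ for all $v\in V$. Written out, this says that
\begin{equation}\label{eq:markov}
Z^{(u)}_v\perp\mbf Z^{(u)}_{\nd(v)}\mid\mbf Z^{(u)}_{\pa(v)}
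\qquad\text{for all }v\in V\text{ and }u\in\nd(v)\cup\{v\}.
\end{equation}
The following two statements are Theorems 2.9 and 2.10 of \cite{BFW}.

\begin{theorem}\label{thm:markov}
The law of an eSCM on $\cl G$ is an exponent measure with the extremal causal Markov property on $\cl G$.
\end{theorem}

\begin{theorem}\label{thm:rep}
Every exponent measure with the extremal causal Markov property on $\cl G$ is the law of an eSCM on $\cl G$.
\end{theorem}

On a complete DAG we have $\nd(v)=\pa(v)$, so \eqref{eq:markov} always holds. This gives \cite[Corollary 2.11]{BFW}.

\begin{corollary}
Every exponent measure on $\bb E_V$ is the law of an eSCM on any given complete DAG with node set $V$.
\end{corollary}

\section{Structural functions as slopes at infinity}\label{sec:slope}

The proof of Theorem~\ref{thm:rep} rests on a statement about a single node, in which $I$ plays the role of the parents and $J$ that of the earlier nodes.

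\begin{proposition}\label{pro:key}
Let $\Lambda$ be an exponent measure, $v\in V$ and $I\subset J\subset V\setminus\{v\}$. Suppose that
\begin{equation}\label{eq:hyp}
Z^{(u)}_v\perp\mbf Z^{(u)}_J\mid\mbf Z^{(u)}_I\qquad\text{for all }u\in J.
\end{equation}
Then there is a homogeneous function $h:[0,\infty)^I\times[0,1]\to[0,\infty)$ such that
\begin{equation}\label{eq:key}
\Lambda\big\{\mbf y:(\mbf y_J,y_v)\in B\big\}
=(\Lambda\otimes\Leb)\big\{(\mbf y,t):(\mbf y_J,h(\mbf y_I,t))\in B\big\}
\end{equation}
for every Borel set $B\subset\bb E_J\times[0,\infty)$.
\end{proposition}

Identity \eqref{eq:key} says that on $\{\mbf y_J\ne\mbf 0\}$ the measure $\Lambda$ obeys the first line of \eqref{eq:dichotomy}. The rest of the law of $(\mbf y_J,y_v)$ lies on the $y_v$-axis, where it is a multiple of $\nu$. A suitable $a_v$ matches this part with the second line of \eqref{eq:dichotomy}, and Theorem~\ref{thm:rep} follows by adding the nodes one at a time.

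\begin{remark}[Relation to \cite{BFW}]
The proof of Theorem~\ref{thm:rep} in \cite{BFW} removes a leaf, enlarges the measure space to restore it, and distinguishes three cases according to its parent set. The structural function is built by noise outsourcing on the unit sphere of the parent coordinates. Where some parent is nonzero, the law is verified through the independence of radius and angle and a change of conditioning set. Where all parents vanish, a separate verification uses
\begin{equation}\label{eq:face}
\Lambda(\mbf y_I=\mbf 0,\ \mbf y_J\ne\mbf 0,\ y_v>0)=0.
\end{equation}
This relation is imported from the test-class characterization of conditional independence and the support characterization of independence \cite[Theorem 4.1 and Proposition 5.1]{EIS}. The induction also uses a semi-graphoid property from \cite{EIS}.

The present proof uses none of these results, and it has no sphere and no cases for the parent set. Relation \eqref{eq:face} becomes a consequence of \eqref{eq:key}: at $\mbf x=\mbf 0$ the numerator in \eqref{eq:slope intro} is constant, so the slope is zero. From \cite{BFW} we keep the node-by-node scheme, the choice of $a_v$, and the observation behind Theorem~\ref{thm:markov} that $\theta_v$ remains independent noise when a parent of $v$ is conditioned to be large.
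\end{remark}

\begin{remark}[Other related ideas]
A functional representation of a single conditional independence relation under an infinite measure is given in \cite[Proposition 1.3]{BR}. It does not assume a homogeneous measure and does not assert that the functions are homogeneous. Limits of the form \eqref{eq:slope intro} are standard for tail chains \cite{JS} and for tail limits of SCMs; see \cite[Assumption 1]{EGR} and \cite[Theorem 2.5]{BFW}. In those works the existence of the limit is a hypothesis, whereas here it follows from \eqref{eq:stability}. The use of Fubini's theorem to replace an almost invariant function by an invariant one is classical; see \cite[Section 6.5]{LR}.
\end{remark}

\section{Summary}\label{sec:summary}

The equivalence between eSCMs and extremal directed graphical models follows from the quantile construction of ordinary SCMs together with threshold stability. Taking the slope at infinity makes a conditional quantile function homogeneous and changes it only on a null set. Homogeneity then carries the representation from the sets $\{y_u\ge1\}$ to the sets $\{y_u>0\}$, including their lower-dimensional faces. The approximation and estimation results of \cite{BFW} do not depend on this equivalence, and we have not revisited them.

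\appendix
\section{Proofs}\label{sec:proofs}

Besides basic measure theory, we use only the fact that one random vector has a regular conditional distribution given another, unique up to a null set \cite[Chapter 8]{kallenberg}. If $K(\mbf x,\cdot)$ is such a distribution on $[0,\infty)$, its \emph{quantile function} is
\[
g(\mbf x,t)=\inf\{r\ge0:K(\mbf x,[0,r])\ge t\},\qquad 0<t<1,
\]
and we set $g=0$ for $t\in\{0,1\}$. The function $g$ is finite. For $0<t<1$ and $r\ge0$, we have $g(\mbf x,t)\le r$ exactly when $K(\mbf x,[0,r])\ge t$. Hence $g$ is jointly measurable, and $g(\mbf x,\theta)$ has law $K(\mbf x,\cdot)$ when $\theta$ is uniform on $[0,1]$.

\subsection{Proof of Proposition \ref{pro:key}}

In the first two steps we fix $u\in J$ and write $\mbf Z=\mbf Z^{(u)}$.

\medskip\noindent\emph{Step 1: The quantile function is almost homogeneous.}
Let $g$ be the conditional quantile function of $Z_v$ given $\mbf Z_I$. By \eqref{eq:hyp},
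\begin{equation}\label{eq:quantile}
g(\mbf Z_I,\cdot)\ \text{ is the conditional quantile function of $Z_v$ given $\mbf Z_J$.}
\end{equation}
Let $c\ge1$. Property \eqref{eq:quantile} survives conditioning on $\{Z_u\ge c\}$, since this event is determined by $\mbf Z_J$. By \eqref{eq:stability}, it therefore holds for $c\mbf Z$ in place of $\mbf Z$, with the same $g$. Thus $g(c\mbf Z_I,\cdot)$ and $c\,g(\mbf Z_I,\cdot)$ are both conditional quantile functions of $cZ_v$ given $\mbf Z_J$. By uniqueness,
\begin{equation}\label{eq:almost}
g(c\mbf Z_I,\cdot)=c\,g(\mbf Z_I,\cdot)\quad\text{a.s.,\qquad for each }c\ge1.
\end{equation}

\medskip\noindent\emph{Step 2: Its slope at infinity is homogeneous.}
With essential infima taken with respect to Lebesgue measure, define
\[
h_u(\mbf x,t)=\lim_{n\to\infty}\ \essinf_{c\ge n}\ \frac{g(c\mbf x,t)}{c}
\]
when this increasing limit is finite, and $h_u(\mbf x,t)=0$ otherwise. The function $h_u$ is measurable, because the essential infimum is less than $r$ exactly when $\int_n^\infty\mbf 1_{\{g(c\mbf x,t)<rc\}}\,dc>0$. The substitution $c\mapsto bc$ gives $h_u(b\mbf x,t)=b\,h_u(\mbf x,t)$ for $b>0$, and $h_u(\mbf 0,t)=\lim_{c\to\infty}g(\mbf 0,t)/c=0$. So $h_u$ is homogeneous.

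Let $\theta$ be uniform and independent of $\mbf Z$. By \eqref{eq:almost} and Fubini's theorem, with probability one we have $g(c\mbf Z_I,\theta)/c=g(\mbf Z_I,\theta)$ for almost every $c\ge1$. Hence $h_u(\mbf Z_I,\theta)=g(\mbf Z_I,\theta)$ a.s., and \eqref{eq:quantile} yields
\[
(\mbf Z_J,Z_v)\EqD\big(\mbf Z_J,h_u(\mbf Z_I,\theta)\big).
\]
This is \eqref{eq:key} with $h_u$ in place of $h$, for $B\subset\{y_u\ge1\}$. Replacing $B$ by $cB$ multiplies both sides of that identity by $c^{-\alpha}$. It therefore holds for $B\subset\{y_u\ge1/n\}$ for every $n$, and by monotone convergence for all Borel $B\subset\{y_u>0\}$.

\medskip\noindent\emph{Step 3: One function serves all $u$.}
Order $J$ so that the elements of $I$ come first. Set $h(\mbf 0,t)=0$, and set $h(\mbf x,t)=h_u(\mbf x,t)$ when the first nonzero coordinate of $\mbf x\in\bb E_I$ has index $u$. Then $h$ is homogeneous. For $u\in J$, let $S_u$ be the set of $\mbf y_J\in\bb E_J$ whose first nonzero coordinate has index $u$. On $S_u$ we have $h(\mbf y_I,t)=h_u(\mbf y_I,t)$: for $u\in I$ this is the definition, and for $u\notin I$ both sides vanish because $\mbf y_I=\mbf 0$. By Step 2, \eqref{eq:key} holds for $B\subset S_u\times[0,\infty)$. The sets $S_u$ partition $\bb E_J$, which completes the proof. \qed

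\subsection{Proof of Theorem \ref{thm:rep}}

Let $\Lambda$ be an exponent measure satisfying \eqref{eq:markov}, and label the nodes so that parents precede their children. For a node $v$, put $I=\pa(v)$ and $J=\{1,\ldots,v-1\}$. Then $I\subset J\subset\nd(v)$, so \eqref{eq:markov} implies \eqref{eq:hyp}. Take $h_v$ from Proposition~\ref{pro:key}, and define $a_v\ge0$ by $sa_v^\alpha=\Lambda(\mbf y_J=\mbf 0,\ y_v>1)$. By \eqref{eq:exponent},
\begin{equation}\label{eq:axis}
\Lambda(\mbf y_J=\mbf 0,\ y_v>r)=sa_v^\alpha r^{-\alpha}=\nu\{x:a_vx>r\},\qquad r>0.
\end{equation}
Let $\mbf Y$ solve \eqref{eq:eSCM} with these choices. We show by induction on $v=0,\ldots,d$ that
\begin{equation}\label{eq:induction}
\int f(y_1,\ldots,y_v)\,d\Lambda=\int f(Y_1,\ldots,Y_v)\,d\mu
\qquad\text{for all Borel $f\ge0$ with $f(\mbf 0)=0$.}
\end{equation}
For $v=0$ both sides vanish. For $v\ge1$, set $\bar f(\mbf y_J)=\int_0^1f(\mbf y_J,h_v(\mbf y_I,t))\,dt$, so that $\bar f(\mbf 0)=0$. Then
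\begin{align*}
\int f(\mbf y_J,y_v)\,d\Lambda&=\int\bar f(\mbf y_J)\,d\Lambda+\int f(\mbf 0,a_vx)\,\nu(dx),\\
\int f(\mbf Y_J,Y_v)\,d\mu&=\int\bar f(\mbf Y_J)\,d\mu+\int f(\mbf 0,a_vx)\,\nu(dx).
\end{align*}
The first line uses \eqref{eq:key} on $\{\mbf y_J\ne\mbf 0\}$ and \eqref{eq:axis} on $\{\mbf y_J=\mbf 0\}$. The second follows from \eqref{eq:dichotomy}: integrate out $\theta_v$ on $\{\eta_v=0\}$, and note that $\bar f(\mbf Y_J)=0$ on $\{\eta_v>0\}$. The right-hand sides agree by the induction hypothesis applied to $\bar f$, which proves \eqref{eq:induction}.

For $v=d$, identity \eqref{eq:induction} says that $\cl L(\mbf Y)=\Lambda$. In particular, $\mu(Y_w>1)=\Lambda(y_w>1)\in(0,\infty)$ for every $w\in V$, so $\mbf Y$ is an eSCM. \qed

\subsection{Proof of Theorem \ref{thm:markov}}

Multiplying $\sbf\eta$ by $c>0$ multiplies $\mbf Y$ by $c$, so $\cl L(\mbf Y)$ inherits the scaling in \eqref{eq:exponent} from $\Lambda^\perp$. The marginal condition in \eqref{eq:exponent} is part of Definition~\ref{def:eSCM}. Now fix $v$, and put $I=\pa(v)$ and $J=\nd(v)$. We must show that
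\begin{equation}\label{eq:goal}
Y_v\perp\mbf Y_J\mid\mbf Y_I
\end{equation}
under $\mu(\,\cdot\mid Y_u\ge1)$ for every $u\in J\cup\{v\}$.

Let $u\in J$ and $r>0$. The event $\{Y_u\ge r\}$ does not involve $\theta_v$, and by \eqref{eq:dichotomy} it forces $Y_v=h_v(\mbf Y_I,\theta_v)$. Under $\mu(\,\cdot\mid Y_u\ge r)$, the variable $\theta_v$ is independent of $\mbf Y_J$, so \eqref{eq:goal} holds. Taking $r=1$ settles all $u\in J$.

It remains to consider $\mu(\,\cdot\mid Y_v\ge1)$. Relation \eqref{eq:goal} says that the conditional law of $(Y_v,\mbf Y_J)$ given $\mbf Y_I$ is a.s.\ a product. It can therefore be checked separately on countably many events that are determined by $\mbf Y_I$ and cover the space, ignoring those of probability zero. We use the events $\{Y_u\ge1/n\}$, for $u\in I$ and $n\ge1$, together with $\{\mbf Y_I=\mbf 0\}$. Under $\mu(\,\cdot\mid Y_u\ge1/n)$ the conditional law is a product by the previous paragraph, and further conditioning on $\{Y_v\ge1\}$ changes only its first factor. On $\{\mbf Y_I=\mbf 0,\ Y_v\ge1\}$ we have $a_v\eta_v=Y_v>0$, so $\mbf Y_J=\mbf 0$ by \eqref{eq:dichotomy}, and the conditional law is again a product. \qed

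\end{document}
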